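\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\UE}{\mathrm{UE}}
\newcommand{\UG}{\mathrm{UG}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\renewcommand\emptyset{\varnothing}
\renewcommand\subset{\subseteq}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
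\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{convention*}{Convention}
\newtheorem*{claim*}{Claim}

\title{Universal Uniform Eberlein Compacta and the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of Benyamini, Rudin and Wage on universal uniform Eberlein compacta at the first uncountable weight.
Bell showed that $\CH$ gives a uniform Eberlein compactum of weight $\aleph_1$ which maps continuously onto all others.
We prove that such a space can also exist when $2^{\aleph_0}=\aleph_2$.
In the same model, one Hilbert generated Banach space of density $\aleph_1$ contains an isometric copy of every Banach space of that density with a uniformly G\^ateaux smooth renorming.
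Both existence statements are therefore independent of $\ZFC+\neg\CH$.
\end{abstract}

\maketitle

\section{Introduction}

A compact space is called uniform Eberlein if it is homeomorphic to a weakly compact subset of a Hilbert space.
Those of countable weight are the metrizable compacta, and the Cantor set maps onto all of them.
In 1977 Benyamini, Rudin and Wage \cite{BRW} asked whether some space plays the same role in a given uncountable weight.
We show that in weight $\aleph_1$ a positive answer does not require the continuum hypothesis.

\begin{convention*}
Compact spaces are Hausdorff and nonempty. Power sets carry the product topology.
\end{convention*}

\begin{defi}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item $\UE(\kappa)$ states that some uniform Eberlein compactum of weight $\kappa$ maps continuously onto every uniform Eberlein compactum of weight $\le\kappa$.
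\item $\UG(\kappa)$ states that among the Banach spaces of density $\le\kappa$ which admit an equivalent uniformly G\^ateaux smooth norm, there is one containing isometric copies of all.
\end{enumerate}
\end{defi}

Bell \cite{Bell} proved that $\CH$ implies $\UE(\aleph_1)$ and that $\neg\UE(\aleph_1)$ is consistent.
By a theorem of Fabian, Godefroy and Zizler \cite{FGZ}, $\UE(\kappa)$ implies $\UG(\kappa)$.
Brech and Koszmider \cite{BK} gave a model of $\neg\CH$ in which $\UG(\aleph_1)$ fails, even for isomorphic embeddings.
In the positive direction, D\v{z}amonja \cite{Dz} obtained for uncountable $\mu=\mu^{<\mu}$ the consistency of a jointly universal family of $\mu^{++}<2^{\mu^+}$ spaces of weight $\mu^+$.
For arbitrary Eberlein compacta, Argyros and Benyamini \cite{AB} proved in $\ZFC$ that there is no universal space of weight $\aleph_1$.
On the other hand, Shelah \cite{Sh} showed that a universal graph of size $\aleph_1$ is consistent with $\neg\CH$, and Mekler \cite{Me} extended this to relational classes with a strong amalgamation property.
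These results leave open whether $\UE(\aleph_1)$ or $\UG(\aleph_1)$ can hold without $\CH$; see \cite{Ko} for a survey of the area. Our result is the following.

\begin{thm}\label{main}
$\Con(\ZFC)\rightarrow\Con(\ZFC+2^{\aleph_0}=\aleph_2+\UE(\aleph_1))$.
\end{thm}

We first add a space $K$ by finite conditions. Its coordinates are attached to a tree of size $\aleph_1$ with $\aleph_2$ distinguished branches.
Then we iterate. Each stage uses one branch to map $K$ onto one given space, and keeps $K$ generic on the later branches.
There are two difficulties which do not arise for graphs.
Finitely many coordinates of a point may force infinitely many others.
Also, two clopen sets may be separated by lower coordinates in one space and not in the other.
We control both by working with finite families of points that have prescribed agreements.

Several ingredients come from earlier work.
Embedding each structure along a branch of a tree of structures is an idea used by D\v{z}amonja and Shelah \cite{DS}.
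Generic uniform Eberlein compacta with finite conditions appear in \cite{BK}.
The club in Section \ref{sec:Q} is used as in Baumgartner \cite{Ba} and Abraham--Rubin--Shelah \cite{ARS}.
The iteration is a simple variant of the iterations with side conditions of Asper\'o and Mota \cite{AM}.

We end this section with the results that we quote. Put $\Xi=\omega\times\omega_1$, and call $n$ the \emph{colour} of $(n,\alpha)\in\Xi$.

\begin{fact}[\cite{BRW}]\label{brw}
Every uniform Eberlein compactum of weight $\le\aleph_1$ is a continuous image of a closed subset of $A(\omega_1)^\omega$, where $A(\omega_1)$ is the one-point compactification of a discrete set of size $\aleph_1$.
Equivalently, it is an image of a closed set $L\subset\mathcal P(\Xi)$ whose members have at most one element of each colour.
\end{fact}

Since $L\cup\{\emptyset\}$ maps onto $L$, we may assume $\emptyset\in L$. We call such an $L$ a \emph{target}.

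\begin{fact}[{\cite[Chapter 7]{To}}]\label{rho}
$\square_{\omega_1}$ gives a function $\rho\colon[\omega_2]^2\to\omega_1$ such that each set $\{x<y:\rho(x,y)\le\gamma\}$, $\gamma<\omega_1$, is countable, and for $x<y<z$,
\[
\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\},\qquad \rho(x,y)\le\max\{\rho(x,z),\rho(y,z)\}.
\]
\end{fact}

\begin{fact}[\cite{Kr}]\label{kruskal}
Finite rooted trees labelled in a well-quasi-order are well-quasi-ordered by injections which preserve meets and do not decrease labels.
\end{fact}

\begin{fact}[\cite{FGZ}]\label{fgz}
A Banach space $X$ has an equivalent uniformly G\^ateaux smooth norm iff $(B_{X^*},w^*)$ is uniform Eberlein.
If $K$ is uniform Eberlein, then $C(K)$ is Hilbert generated and has such a norm.
\end{fact}

\section{Systems and bundles}

This section introduces our combinatorial language. Let $S$ be a tree, possibly a chain. Its elements are called nodes.

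\begin{defi}
\begin{enumerate}
\item A \emph{system} over $S$ is a triple $(V,\ell,\Pi)$, where $\ell\colon V\to S$ and $\Pi\subset\mathcal P(V)$ is closed and nonempty, such that $t\cap\ell^{-1}[D]\in\Pi$ whenever $t\in\Pi$ and $D\subset S$ is downward closed. We call $t\cap\ell^{-1}[D]$ a \emph{cut} of $t$. For $U\subset V$, put $\Pi|U=\{t\cap U:t\in\Pi\}$.
\item A \emph{frame} is a nonempty finite set $I$ with equivalence relations $\sim_\tau$ $(\tau\in S)$ such that $\sim_\tau$ refines $\sim_\sigma$ when $\sigma\le\tau$.
\item A \emph{bundle} on $U\subset V$ is a frame together with sets $t_i\subset U$ $(i\in I)$, its \emph{members}, such that $v\in t_i\Leftrightarrow v\in t_k$ whenever $i\sim_{\ell(v)}k$. It is a \emph{$\Pi$-bundle} if all its members are in $\Pi$.
\item An \emph{occurrence} of $v$ in a bundle is a pair $(v,e)$, where $e$ is a $\sim_{\ell(v)}$-class and $v\in t_i$ for $i\in e$.
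\item The \emph{trace} of a bundle on $U$ has the same frame and members $t_i\cap U$. If $b$ is a bundle on $U$, a \emph{lift} of $b$ to $\Pi$ is a $\Pi$-bundle whose trace on $U$ is $b$.
\end{enumerate}
\end{defi}

We say ``lift to $(\Pi,\ell)$'' when $\ell$ needs to be specified. If $\ell\le\ell'$ pointwise, every bundle for $\ell$ is a bundle for $\ell'$.
A frame over a finite set $a\subset S$ extends to $S$: at $\tau$ use the relation at the largest element of $a$ which is $\le\tau$, and use $I\times I$ if there is none.

\begin{lem}\label{prune}
Let $b$ be a bundle on a finite set, with $n$ occurrences in total. By cutting the members of a lift of $b$, we can obtain a lift in which every $v$ has at most $n$ occurrences, and $v$ occurs only if $\ell(v)\le\ell(w)$ for some $w$ occurring in $b$.
\end{lem}
\begin{proof}
Let $(t_i)$ be the members of $b$. Cut the $i$th member of the lift to
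\[
D_i=\{\tau:(\exists k\sim_\tau i)(\exists w\in t_k)(\tau\le\ell(w))\}.
\]
These sets are downward closed, and $\tau\in D_i\Leftrightarrow\tau\in D_k$ if $i\sim_\tau k$. So the result is a lift.
For each occurrence $(v,e)$ in it, $b$ has an occurrence $(w,e')$ with $\ell(v)\le \ell(w)$ and $e'\subset e$. For fixed $v$, the classes $e$ are disjoint.
\end{proof}

We call the resulting lift \emph{pruned}.

\begin{lem}\label{small}
Suppose that $S$ is a chain and that a nonempty $I_0\subset I$ meets the class of every occurrence in $b$. Then every lift of the restriction of $b$ to $I_0$ extends to a lift of $b$.
\end{lem}
\begin{proof}
Let $(z_k)_{k\in I_0}$ be the lift. For $i\notin I_0$, choose $k\in I_0$ for which $\{\tau:i\sim_\tau k\}$ is largest, and let $z_i$ be the cut of $z_k$ to this set.
By the choice of $I_0$, this set contains $\ell[t_i]$, so $z_i$ has the right trace.
If $i\sim_\tau i'$, then over $\tau$ either both $z_i,z_{i'}$ are empty or they agree with $\sim_\tau$-equivalent members of the given lift.
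\end{proof}

Now let $(V,\ell,\Pi)$ be a finite system over a finite tree $a$, and let $D\subset a$ be downward closed.
For $\varepsilon<2$ let $\pi_\varepsilon$ be an isomorphism of it onto a system $(V_\varepsilon,\ell,\Pi_\varepsilon)$ over a subset of $S$.
Suppose that $\pi_0,\pi_1$ agree on $D$ and on $\ell^{-1}[D]$, and that $V_0\cap V_1=\pi_0[\ell^{-1}[D]]$.
For $U\subset V$ and a bundle $b$ on $\pi_0U\cup\pi_1U$, define its \emph{unfolding} $b^\flat$, a bundle on $U$ with index set $I\times 2$, by
\[
t_{(i,\varepsilon)}=\pi_\varepsilon^{-1}[t_i],\qquad
(i,\varepsilon)\sim_\tau(k,\varepsilon')\iff i\sim_{\pi_\varepsilon\tau}k\ \text{ and }\ (\tau\in D\text{ or }\varepsilon=\varepsilon').
\]

\begin{lem}\label{unfold}
The occurrences of $v$ in $b^\flat$ correspond bijectively to the occurrences of elements of $\{\pi_0v,\pi_1v\}$ in $b$.
The lifts of $b^\flat$ to $\Pi$ are exactly the unfoldings of the lifts of $b$ to $\{t\subset V_0\cup V_1:t\cap V_0\in\Pi_0,\ t\cap V_1\in\Pi_1\}$.
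\end{lem}
\begin{proof}
The first assertion is read off from the definition. The inverse of unfolding is $t_i=\pi_0[t_{(i,0)}]\cup\pi_1[t_{(i,1)}]$. The two halves agree on $V_0\cap V_1$, since $(i,0)\sim_\tau(i,1)$ for $\tau\in D$.
\end{proof}

We call this inverse operation \emph{folding}.

\section{The space $K$ and the property $(*)_x$}

In this section we construct the universal space and isolate the genericity that the iteration will preserve.

Our ground model $\VV$ is the constructible universe. Fix a $\square_{\omega_1}$-sequence $\langle e_\beta\rangle$ and a function $\rho$ as in Fact \ref{rho}, with $\rho(x,x)=0$. For $y<\omega_2$ put
\[
f_y(\gamma)=\otp\{x<y:\rho(x,y)\le\gamma\},\qquad B_y=\{f_y\rest\beta:\beta<\omega_1\},\qquad T=\bigcup_{y<\omega_2}B_y.
\]
The tree $T$ has size $\aleph_1$ by $\CH$. If $x<y$ and $\rho(x,y)\le\gamma$, the set defining $f_x(\gamma)$ is a proper initial segment of the one defining $f_y(\gamma)$. Hence
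\begin{equation}\label{split}
\text{all nodes of }B_x\cap B_y\text{ have height}\le\rho(x,y).
\end{equation}
Put $T(x,\delta)=\bigcup\{B_y:y\ge x,\ \rho(x,y)<\delta\}$. If $x\le x'$ and $\rho(x,x')<\delta$, then $T(x',\delta)\subset T(x,\delta)$.

The elements of $\Gamma=T\times\omega$ are called \emph{generators}. The \emph{node} of $(\tau,n)$ is $\tau$, and this is always the function $\ell$ on generators.
Generators will be given \emph{sorts} in $\omega$. A bundle is \emph{light} if for each $n$ it has at most $2^n$ occurrences of generators of sort $n$.
A set is light if it is light as a bundle with one index.
A light bundle whose generators have sorts $<m$ has fewer than $2^m$ occurrences.

\begin{defi}
A condition $s\in\HH$ consists of a finite set $V_s\subset\Gamma$, a sort for each element of $V_s$, and a system $\Pi_s$ on $V_s$ consisting of light sets.
We put $s'\le s$ if $V_{s'}\supseteq V_s$, the sorts agree, $\Pi_{s'}|V_s\subset\Pi_s$, and every light $\Pi_s$-bundle has a light lift to $\Pi_{s'}$.
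\end{defi}

Let $G$ be $\HH$-generic and $\VV_0=\VV[G]$. Any generator can be added to $V_s$ without changing $\Pi_s$, so every generator receives a sort. In $\VV_0$ and in each of its extensions, let
\[
K=\{t\subset\Gamma:(\forall s\in G)(t\cap V_s\in\Pi_s)\}.
\]
This is a system over $T$ consisting of light sets.
Giving weight $4^{-n}$ to the generators of sort $n$ maps $K$ injectively and coordinatewise continuously into a bounded subset of $\ell_2(\Gamma)$. So $K$ is a uniform Eberlein compactum of weight $\le\aleph_1$.

By compactness, for $s\in G$ the traces on $V_s$ of light $K$-bundles are exactly the light $\Pi_s$-bundles. In particular, statements about such traces on finite sets are absolute.
Call a finite $F\subset\Gamma$ \emph{good} if every light $K|F$-bundle has a light lift to $K$.
For $s\in G$, the set $V_s$ is good, and so is every cut $F$ of it, since $K|F\subset\Pi_s$.

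\begin{defi}
A \emph{test} is a finite system $(Z,\ell,\Sigma)$ over a finite chain in $T$, where $Z$ consists of generators and auxiliary symbols.
A bundle on generators \emph{passes} the test if its trace on $Z\cap\Gamma$ lifts to $\Sigma$.
\end{defi}

Let $s\in\HH$ and let $\Theta_j=(Z_j,\ell_j,\Sigma_j)$ be finitely many tests whose generators lie in $V_s$.
Replace all auxiliary symbols by distinct new generators at the prescribed nodes, and give these distinct sorts larger than the sorts of $s$.
The sets $t$ with $t\cap V_s\in\Pi_s$ and $t\cap Z_j\in\Sigma_j$ for all $j$ define a condition, which we denote by $s[\vec\Theta]$.

\begin{lem}\label{attach}
A light $\Pi_s$-bundle has a light lift to $\Pi_{s[\vec\Theta]}$ iff it passes every $\Theta_j$.
\end{lem}
\begin{proof}
Necessity is clear. Conversely, take the union of the bundle with pruned lifts of its traces to the $\Sigma_j$. If the sorts of $s$ are $<m$, with $m$ least, each new generator has fewer than $2^m$ occurrences, has sort $\ge m$, and is alone in its sort.
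\end{proof}

Work in $\VV_0$ or a cardinal-preserving generic extension of it. A \emph{model} is a countable $M\prec H(\omega_3)$ containing $\rho$, $\langle e_\beta\rangle$ and $G$. We write $\delta_M=M\cap\omega_1$.

\begin{defi}
Let $M$ be a model and $\delta=\delta_M$.
\begin{enumerate}
\item A \emph{tuple} is a pair $u=(F,a)$ of enumerated finite sets, where $F$ is good and $a\subset T$ contains the nodes of the elements of $F$. Its \emph{root} is the part lying in $M$.
\item A \emph{copy} of $u$ is a tuple $u'=(F',a')\in M$ such that the enumerations induce a bijection $\pi\colon u\to u'$ which fixes the root, is an isomorphism for the tree order, nodes and sorts, and carries $K|F$ onto $K|F'$.
\item A \emph{request} for $u$ over $M$ is defined like a test, but its generators and nodes are elements of $u$ and formal symbols $v',\tau'$ for non-root $v\in F$, $\tau\in a$. Its chain must have the form $c_0<c_1'<c_2$, where for a specified $y\in M$, the set $c_0$ consists of root nodes in $B_y$, the set $c_1$ consists of non-root nodes in $B_y$, and $c_2$ is a chain of nodes extending $f_y\rest\delta$.
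\item A copy \emph{fits} this request if $\pi[c_1]\subset B_y$. Substituting $\pi v,\pi\tau$ for $v',\tau'$ then turns the request into a test.
\item A request $(Z,\ell,\Sigma)$ is \emph{safe} if a bundle on its generators lifts to $\Sigma$ in each of the following cases.
\begin{itemize}
\item[(S1)] No primed generator occurs, and the part of the bundle over $c_0\cup c_2$ is the trace of a light $K$-bundle.
\item[(S2)] No generator over $c_2$ occurs, and the part of the bundle over $c_0\cup c_1'$, with primes erased, is the trace of a light $K$-bundle.
\end{itemize}
Here frames are compared only at the nodes mentioned.
\item The pair $(u,u')$ \emph{realizes} a finite set $\calR$ of requests if the substitution turns them into tests and, for every bundle $b$ on $F\cup F'$, the following are equivalent:
\begin{itemize}
\item $b$ has a light lift to $K$;
\item $b$ is light, its traces on $F$ and $F'$ are $K|F$- and $K|F'$-bundles, and $b$ passes these tests.
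\end{itemize}
\end{enumerate}
\end{defi}

We regard requests as written in terms of positions in the enumeration of $u$. Thus (6) makes sense for any pair of tuples of the same lengths as $u$.
Since $F$ is good, for a fitting copy every light $K|F$-bundle and every light $K|F'$-bundle passes every safe request.

\begin{defi}
A model $M$ satisfies $(*)_x$ if the following holds. Suppose that $u\in X\in M$, the nodes of the tuple $u$ lie in $T(x,\delta_M)$, and $\calR$ is a finite set of safe requests for $u$ over $M$. Then there is a fitting copy $u'\in X$ such that $(u,u')$ realizes $\calR$.
\end{defi}

Call $N$ \emph{suitable} if $N=N_0[G]$, where $N_0\in\VV$ is a countable elementary submodel of $H(\omega_3)^{\VV}$ containing $\rho$ and $\langle e_\beta\rangle$.

\begin{lem}\label{base}
$\HH$ is ccc, and in $\VV_0$ every suitable model satisfies $(*)_x$ for all $x$.
\end{lem}
\begin{proof}
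Fix $N_0$ and $s\in\HH$. Suppose that $s'\in N_0$ is isomorphic to $s$ by a map fixing the generators and nodes which lie in $N_0$. Define a condition $s^0$ on $V_s\cup V_{s'}$ by
\[
\Pi_{s^0}=\{t:t\text{ is light},\ t\cap V_s\in\Pi_s,\ t\cap V_{s'}\in\Pi_{s'}\}.
\]
The common part $V_s\cap V_{s'}$ is a cut of both sets, so $\Pi_s\cup\Pi_{s'}\subset\Pi_{s^0}$. Hence $s^0\le s,s'$.
If $s$ lies in an antichain belonging to $N_0$, we can choose $s'$ in that antichain, and then $s=s'\in N_0$. Thus $\HH$ is ccc, and $N_0[G]\cap\VV=N_0$.

Let $\dot X\in N_0$. Suppose that $s$ forces that $u=(F,a)$ is a tuple in $\dot X$ and that $\calR$ consists of safe requests, and that $F\subset V_s$.
By elementarity choose $(s',u')\in N_0$ isomorphic to $(s,u)$ over the root, so that $u'$ fits $\calR$ and $s'\Vdash u'\in\dot X$.
Let $s^*=s^0[\vec\Theta]$, where $\vec\Theta$ lists the tests obtained from $\calR$.
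By safety and Lemma \ref{attach}, $s^*\le s,s'$.

It remains to see that $s^*$ forces $(u,u')$ to realize $\calR$. It clearly forces every $K$-bundle to pass the tests.
Conversely, let $b$ be light, with traces in $\Pi_s|F$ and $\Pi_{s'}|F'$, and suppose that it passes the tests.
Then $b^\flat$ is a light $\Pi_s|F$-bundle, so by goodness it has a light lift to $\Pi_s$.
Folding gives a light lift of $b$ to $\Pi_{s^0}$, and Lemma \ref{attach} gives one to $\Pi_{s^*}$.
\end{proof}

\section{Mapping $K$ onto a target}\label{sec:Q}

In this section we define one step of the iteration. Here and in the next section we work in a cardinal-preserving generic extension $\WW$ of $\VV_0$, and fix $x<\omega_2$ and a target $L$. We identify each $\beta<\omega_1$ with the node $f_x\rest\beta$.

If $N$ is a countable elementary submodel containing $L$ and $z\in L$, then $z\cap N\in L$. Indeed, $z$ agrees on any finite subset of $N$ with a member of $L\cap N$, and such a member is included in $N$.
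A continuous chain of such submodels therefore gives a countable-to-one function $\lambda$ from $\Xi$ to the countable successor ordinals such that $(\Xi,\lambda,L)$ is a system over $\omega_1$. Fix such a $\lambda$. We assume the following.
\begin{itemize}
\item[(H1)] $H(\omega_1)$ is the union of a continuous increasing sequence $\langle H_\delta:\delta<\omega_1\rangle$ of countable sets, and there are countable families $\mathcal A_\delta$ such that for each $X\subset H(\omega_1)$ we have $X\cap H_\delta\in\mathcal A_\delta$ for club many $\delta$. This is a form of $\diamondsuit^*$.
\item[(H2)] $C$ is a club of countable limit ordinals. For each $\gamma\in C$ there is a model $M_\gamma$ with $\delta_{M_\gamma}=\gamma$ which satisfies $(*)_x$ and contains the \emph{parameters} $x,L,\lambda,\langle H_\delta\rangle,\langle\mathcal A_\delta\rangle$.
\end{itemize}
We do not assume $C\in M_\gamma$. If a model $M$ contains the parameters, then $M\cap H(\omega_1)=H_{\delta_M}$, and
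\begin{equation}\label{guess}
X\cap M\in M_\gamma\quad\text{whenever }X\in M,\ X\subset H(\omega_1)\text{ and }\delta_M<\gamma\in C.
\end{equation}

\begin{lem}\label{determine}
For each finite $E\subset\Xi$ there is a finite $Y\supseteq E$ with the following property. If $\ell=\varphi\circ\lambda$ with $\varphi$ nondecreasing, then every bundle on $E$ which lifts to $(L|Y,\ell)$ lifts to $(L,\ell)$.
\end{lem}
\begin{proof}
Pulling frames back along $\varphi$, we may assume $\ell=\lambda$.
Given a bundle, let $d(i,k)$ be the least $\beta$ with $i\not\sim_\beta k$, or $\omega_1$ if there is none.
Put $b\preceq b^*$ if there is a map $g$ between the index sets with $t_i=t^*_{g(i)}$ and $d(i,k)\le d^*(g(i),g(k))$. Then any lift of $b^*$, to $L$ or to some $L|Y$, yields a lift of $b$.

Code $b$ by the finite tree consisting of $I$ and all classes of the relations $\sim_\beta$, with a leaf for each $i\in I$.
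Label the leaf $i$ by $t_i$ and an inner vertex $e$ by $\min\{d(i,k):i,k\in e\}$. The meet of distinct leaves $i,k$ has label $d(i,k)$.
So $\preceq$ is a well-quasi-order by Fact \ref{kruskal}.
Hence there are finitely many bundles without lifts to $L$ such that every bundle without a lift is $\preceq$-above one of them.
By compactness, there is a finite $Y\supseteq E$ such that none of these lifts to $L|Y$.
\end{proof}

We say that such a $Y$ is \emph{determining} for $E$.

A \emph{span} is an interval $(\alpha,\gamma]$, where $\alpha<\gamma<\omega_1$ and both are limit ordinals or $0$.
Let $\calI$ be a finite set of disjoint spans. A set of \emph{stops} for $\calI$ is a finite set $R$ of countable limit ordinals outside $\bigcup\calI$.
The \emph{markers} of $(\calI,R)$ are $0$, the endpoints of the spans and the elements of $R$. Define
\[
\ell_{\calI,R}(\xi)=\begin{cases}\gamma&\text{if }\lambda(\xi)\in(\alpha,\gamma]\in\calI,\\ \mu+1&\text{otherwise, where $\mu$ is the largest marker below }\lambda(\xi).\end{cases}
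\]
This is a nondecreasing function of $\lambda(\xi)$, and enlarging $\calI$ or $R$ can only increase it. We write $\ell_\calI$ when $R=\emptyset$.
A bundle is \emph{adapted} to $\calI$ if $\beta\mapsto{\sim_\beta}$ is constant on every span in $\calI$.

\begin{defi}
A \emph{precondition} is a pair $p=(h,\calI)$ with the following properties. We identify $\dom h$ with $\ran h$ by $h$.
\begin{itemize}
\item[(Q1)] $\calI$ is a finite set of disjoint spans and $h$ is a finite partial injection from $\Xi$ to $\Gamma$. For $\xi\in\dom h$, the ordinal $\lambda(\xi)$ lies in some $(\alpha,\gamma]\in\calI$, and the node of $h(\xi)$ is $\gamma$.
\item[(Q2)] If $h(\xi)$ and $h(\eta)$ have the same sort, then $\xi$ and $\eta$ have the same colour.
\item[(Q3)] The trace on $\ran h$ of every light $K$-bundle lifts to $(L,\ell_\calI)$.
\item[(Q4)] Every light adapted bundle on $\ran h$ which lifts to $(L,\lambda)$ has a light lift to $K$.
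\end{itemize}
$\Q$ is the set of preconditions whose spans have endpoints in $C\cup\{0\}$, ordered by reverse inclusion in both coordinates.
\end{defi}

The pair $(\emptyset,\emptyset)$ is in $\Q$, and adding a span disjoint from the others preserves (Q1)--(Q4).
By (Q2), $h[z]$ is light for each $z\in L$. So (Q3) and (Q4), applied to bundles with one index, give
\begin{equation}\label{pattern}
\{h^{-1}[t]:t\in K\}=L|\dom h.
\end{equation}

\begin{lem}\label{density}
For $p\in\Q$ and $\xi\in\Xi$, there is an extension of $p$ with $\xi$ in its domain whose new spans are disjoint from $\acc C$.
\end{lem}
\begin{proof}
Let $p=(h,\calI)$ and $\xi\notin\dom h$. Let $Y$ be determining for $E=\dom h\cup\{\xi\}$.
By adding spans between consecutive points of $C\cup\{0\}$, we may assume $\lambda[Y]\subset\bigcup\calI$.
Regard $\Theta=(Y,\ell_\calI,L|Y)$ as a test whose auxiliary symbols are the elements of $Y\setminus\dom h$. It is a finite object, so it is in $\VV$.

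Take $s_0\in G$ with $\ran h\subset V_{s_0}$. By (Q3) and Lemma \ref{attach}, $s[\Theta]\le s$ for all $s\le s_0$.
By genericity, some $s[\Theta]$ is in $G$, and we may demand that the generator $g$ replacing $\xi$ receives the least new sort, say $m$.
Put $h^*=h\cup\{(\xi,g)\}$. Clauses (Q1) and (Q2) are clear.
The trace on $\ran h^*$ of a $K$-bundle lifts to $(L|Y,\ell_\calI)$, so (Q3) follows from the choice of $Y$.

For (Q4), let $b$ be light and adapted, with a lift $(z_i)$ to $(L,\lambda)$. By (Q4) for $p$, the trace of $b$ on $\ran h$ has a light lift $(t_i)$ to $\Pi_s$.
Since $b$ is adapted, the sets $t_i\cup(z_i\cap Y)$ form a lift of $b$ to $\Pi_{s[\Theta]}$. Prune it.
It is light in the sorts $\le m$. Each remaining generator has fewer than $2^{m+1}$ occurrences and is alone in its sort. So the lift is light, and it has a light lift to $K$.
\end{proof}

We also need a criterion for compatibility which does not mention $C$.

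\begin{defi}
Let $q,r$ be preconditions with sets of stops $R',R$. Put $h=h_q\cup h_r$ and $\calI=\calI_q\cup\calI_r$.
We say that $(q,R')$ and $(r,R)$ \emph{match} if $(h,\calI)$ satisfies (Q1) and (Q2), $R\cup R'$ is a set of stops for $\calI$, and the following hold for $\ell=\ell_{\calI,R\cup R'}$.
\begin{itemize}
\item[(M1)] The trace on $\ran h$ of every light $K$-bundle lifts to $(L,\ell)$.
\item[(M2)] Every light adapted bundle on $\ran h$ which lifts to $(L,\ell)$ has a light lift to $K$.
\end{itemize}
\end{defi}

\begin{lem}\label{match}
If $(q,R')$ and $(r,R)$ match, $q,r\in\Q$ and $R\cup R'\subset\acc C$, then $q,r$ have a common extension in $\Q$ whose spans avoid $R\cup R'$.
\end{lem}
\begin{proof}
Let $Y$ be determining for $\dom h$. For each marker $\mu$ such that $\ell(\eta)=\mu+1$ for some $\eta\in Y$, add the span $(\mu,\gamma]$, where $\gamma$ is the least point of $C$ above $\lambda(\eta)$ for all these $\eta$.
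This $\gamma$ does not exceed the next marker and is not in $\acc C$. So we obtain a disjoint family $\calI^*$ of spans avoiding $R\cup R'$.

On $Y$ we have $\ell\le\ell_{\calI^*}$. So (M1) and the choice of $Y$ give (Q3) for $(h,\calI^*)$.
For $\eta\in Y$, the ordinals $\lambda(\eta)$ and $\ell(\eta)$ lie in the same span of $\calI^*$.
Hence an $\calI^*$-adapted bundle which lifts to $(L,\lambda)$ lifts to $(L|Y,\ell)$, and so to $(L,\ell)$. Now (M2) gives (Q4).
\end{proof}

\section{Preservation at successor stages}

This section is devoted to the following lemma, under the hypotheses of Section \ref{sec:Q}.
Its proof starts from a counterexample and produces one variant of it for each possible relation, in $L$, to a condition in $M$. A single use of $(*)_x$ then shows that one of the variants is not a counterexample.

\begin{lem}\label{key}
Let $M$ be a model which contains the parameters and $C$ and satisfies $(*)_x$. Put $\delta=\delta_M$.
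Let $\calX\in M$ be a set of triples, each consisting of a condition in $\Q$, a set of stops for it included in $\acc C$, and a tuple.
Suppose that $(r,R,u)\in\calX$, $\delta\in R$, the nodes of $u$ lie in $T(x+1,\delta)$, and $\calR$ is a finite set of safe requests for $u$ over $M$.
Then there is $(q,R',u')\in\calX\cap M$ such that $u'$ is a fitting copy of $u$, the pair $(u,u')$ realizes $\calR$, and $q,r$ have a common extension whose spans avoid $R\cup R'$.
\end{lem}

\begin{proof}
Shrinking $\calX$, we may assume that the tuples occurring in $J=\calX\cap M$ are fitting copies of $u$.
Adding a span above all markers in each triple, we may assume that $r$ has a span above $\delta$.
List the spans of $r=(h,\calI)$ above $\delta$ increasingly as $(\alpha_j,\gamma_j]$ for $1\le j\le k$, and put $\gamma_0=\delta$.

\medskip\noindent\textit{Step 1: packages.}
Choose a good $F$ which includes $\ran h$ and the set $F^0$ of generators of $u$, with nodes in $T(x,\delta)$.
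Let $Y$ be determining for $\dom h$.
Let $a\subset T(x,\delta)$ be a finite set containing the nodes of $u$ and $F$, the set $\lambda[Y]$, and the markers of $(\calI,R)$ and their successors.
We call $P=(r,R,u,F,Y,a)$ a \emph{package}, and also write $P$ for the set $F\cup Y\cup a$.

A \emph{variant} of $P$ is a package $P_1=(r_1,R_1,u_1,F_1,Y_1,a_1)$ with a bijection $P\to P_1$ such that the following hold.
\begin{itemize}
\item $r_1$ is a precondition with stops $R_1$, $u_1$ is a tuple and $F_1$ is good.
\item The bijection fixes $P\cap M$ and carries $r,R,u,K|F,L|Y$ to the corresponding objects.
\item It is an isomorphism for the tree order, membership in $B_x$, nodes, sorts, colours, $\lambda$, and successors of markers.
\end{itemize}
A variant is \emph{bad} if there is no $(q,R',u')\in J$ such that $(q,R')$ matches $(r_1,R_1)$ and $(u_1,u')$ realizes $\calR$.
By Lemma \ref{match}, it is enough to show that $P$ is not bad. Suppose that it is.
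By \eqref{guess}, $J\in M_{\gamma_j}$ for $j\ge1$. So being a bad variant is expressible in $M_{\gamma_j}$.

\medskip\noindent\textit{Step 2: outcomes.}
An \emph{$x$-request} is a safe request for $(F,a)$ over $M$, along $B_x$, with $c_0=a\cap B_x\cap M$ and $c_1=c_2=(a\cap B_x)\setminus M$, whose generators are the elements of $\ran h$ and the primed non-root ones. Primed generators keep their sorts.
For $1\le j\le k$, two $x$-requests are \emph{$j$-equivalent} if they are passed by the same light bundles in which no unprimed generator with node above $\gamma_j$ occurs.
Light bundles on these generators have boundedly many occurrences. So by Lemma \ref{small} there are only finitely many $k$-equivalence classes, say at most $n$, where $n\ge 1$.
We call them \emph{outcomes}, and choose a representative $\Sigma_o$ of each outcome $o$.

\medskip\noindent\textit{Step 3: a tree of bad variants.}
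We construct bad variants $\theta_\sigma\colon P\to P_\sigma$ for $\sigma\in n^{\{1,\dots,k\}}$, one of which is the identity, with the following properties.
\begin{enumerate}
\item[(a)] The nodes of $P_\sigma$ lie in $T(x,\delta)$, and $\theta_\sigma[P\setminus M]\cap M=\emptyset$. For each $y$ specified in $\calR$, nodes extending $f_y\rest\delta$ are sent to such nodes.
\item[(b)] If $\sigma,\sigma'$ first differ at $j$, then $\theta_\sigma$ and $\theta_{\sigma'}$ agree on $P\cap H_{\gamma_j}$, and their ranges have no other common elements.
\item[(c)] $F^*=\bigcup_\sigma F_\sigma$ is good, and $K|F_\sigma\subset K|F^*$ for all $\sigma$.
\end{enumerate}
The construction is by downward induction on $j$, starting with $P$ alone.
Suppose that we have a family indexed by $n^{\{j+1,\dots,k\}}$ whose maps fix $P\cap H_{\gamma_j}$ and send the rest of $P$ outside $H_{\gamma_j}$.
Apply $(*)_x$ for $M_{\gamma_j}$, with no requests, $n-1$ times. Each time we apply it to the tuple of all generators and nodes constructed so far.
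The copies already made at this stage belong to the root. So each application adds one more copy of the given family, which meets the others exactly in $P\cap H_{\gamma_j}$.

By the choice of the set $X$ in $(*)_x$ and by elementarity, we arrange that the new copy comes from a family of bad variants in $M_{\gamma_j}$ which satisfies (a), is isomorphic to the given family over $P\cap H_{\gamma_j}$, and has all its new elements outside $H_{\gamma_{j-1}}$.
The parameters needed for this are in $M_{\gamma_j}$; for $f_y\rest\delta$ this follows from \eqref{guess}.
Finally, suppose that two tuples with generators $F_1,F_2$ realize the empty set of requests, the second being a copy of the first. Then $F_1\cup F_2$ is good, and $K|(F_1\cup F_2)$ includes $K|F_1$ and $K|F_2$, because the root is a cut. This maintains (c) and completes the construction.

Number the $j$-classes for each $j$, and assign to an outcome $o$ the sequence $\sigma$ of the numbers of its $j$-classes.
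We write $\theta_o$ and $P_o=(r_o,R_o,u_o,F_o,Y_o,a_o)$ for the corresponding variant, and $r_o=(h_o,\calI_o)$.

\medskip\noindent\textit{Step 4: reflecting into $M$.}
Let all sorts in $F$ be $<m$. For each $o$, consider the traces on $\ran h_o$ of light $K$-bundles with index set included in $2^m$, with frames restricted to $a_o\cap B_x$.
There are finitely many. By (Q3), fix for each of them a lift to $(L,\ell_{\calI_o})$.
Let $Z^*$ be the set of those $\xi$ which occur in one of these lifts and have the colour of some element of $\dom h$. Since $L$ is a target, $Z^*$ is finite.

The \emph{$o$-requests} are obtained from $\Sigma_o$ and from the members of $\calR$ by applying $\theta_o$ to the unprimed generators and nodes, leaving the primed ones unchanged.
By (a), they are requests for the tuple $(F^*,\bigcup_\sigma a_\sigma)$ over $M$. They are safe, since $F$ and $F_o$ are good and isomorphic.
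Apply $(*)_x$ for $M$ to this tuple and the $o$-requests for all $o$. We obtain a copy map $\pi$ realizing them.
By the choice of $X$ and elementarity, we may assume that $\pi\rest(F\cup a)$ extends to a variant
\[
\pi\colon P\to(q,R',u',F',Y',a')\in M
\]
such that $(q,R',u')\in J$ and $\pi[\dom h\setminus M]$ is disjoint from $Z^*\cap M$, and hence from $Z^*$.

For each $o$, the non-root spans of $q$ lie between $\pi(\delta)$ and $\delta$, and those of $r_o$ lie above $\delta$.
So the union of $q$ and $r_o$ satisfies (Q1) and (Q2), and $R'\cup R_o$ is a set of stops for it. Let $\ell_o$ be the corresponding function in the definition of matching, and let $E_o=\dom h_q\cup\dom h_o$.

\medskip\noindent\textit{Step 5: choosing the outcome.}
Let $Y^*$ be determining for $E_o$, and let $\Theta_o$ be the test $(Y^*,\ell_o,L|Y^*)$ with generators $h_q[\dom h_q]\cup\ran h_o$.
A bundle on these generators passes $\Theta_o$ iff it lifts to $(L,\ell_o)$.
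Through $\pi$ and $\theta_o$ we regard $\Theta_o$ as a request for $(F,a)$. We check that it is safe.

Consider a bundle as in (S1). By Lemma \ref{small}, we may assume that it has at most $2^m$ indices.
The lift fixed in Step 4 avoids $\pi[\dom h\setminus M]$, and $\ell_{\calI_o}\le\ell_o$. So it is a lift of the given bundle on $E_o$ to $(L,\ell_o)$.
For (S2), use (Q3) for $q$ and cut the lift to $\{\xi:\lambda(\xi)<\delta\}$. Thus $\Theta_o$ is an $x$-request.

Next, the $j$-class of $\Theta_o$ depends only on $\theta_o\rest(P\cap H_{\gamma_j})$.
Indeed, consider a bundle in which no generator above $\theta_o(\gamma_j)$ occurs.
It lifts to $(L,\ell_o)$ iff there are $z_i\in L$ which have the prescribed traces on $\dom h_q\cup\theta_o[\dom h\cap H_{\gamma_j}]$ and satisfy the required agreements at all $\xi$ with $\lambda(\xi)<\theta_o(\alpha_j)$.
For given such $z_i$, we can cut them at $\theta_o(\gamma_j)$ and use just one of them for each class of $\sim_{\theta_o(\gamma_j)}$.
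This criterion mentions $\theta_o$ only on $P\cap H_{\gamma_j}$.

By (b), the $1$-class of $\Theta_o$ is therefore independent of $o$, and for $j>1$ its $j$-class depends only on the $(j-1)$-class of $o$.
Choosing the classes successively for $j=1,\dots,k$, we find an outcome $o$ with $\Theta_o\in o$.
Fix it. Then $\Theta_o$ and $\Sigma_o$ are passed by the same light bundles.

\medskip\noindent\textit{Step 6: $P_o$ is not bad.}

\begin{claim*}
Let $b$ be a light bundle on $F_o\cup F'$ whose traces are $K|F_o$- and $K|F'$-bundles. If $b$ passes the $o$-requests, then it has a light lift to $K$.
\end{claim*}

By (c), the traces of $b$ on $F^*$ and $\pi F^*$ are $K|F^*$- and $K|\pi F^*$-bundles. So we only have to show that $b$ passes the $o'$-requests for $o'\ne o$.
Let $j$ be least such that $o,o'$ are not $j$-equivalent.
By (b), when a request is moved by $\theta_o$ and by $\theta_{o'}$, the two chains have the common initial segment $c_0\cup\pi[c_1]\cup\theta_o[c_2\cap H_{\gamma_j}]$, and no generator of the second test above this segment occurs in $b$.
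Cutting a lift to this segment shows that $b$ passes $\Sigma_o$ and the members of $\calR$, moved by $\theta_{o'}$.
If $j>1$, then $\Sigma_o$ and $\Sigma_{o'}$ are $(j-1)$-equivalent, so $b$ also passes the moved $\Sigma_{o'}$.
If $j=1$, the trace of $b$ on the generators of the moved $\Sigma_{o'}$ is the trace of a light $K|F'$-bundle, so it passes by safety. This proves the claim.

\smallskip
By \eqref{split}, the nodes in $T(x+1,\delta)\cap B_x$ all lie in $M$. We use this in both of the following verifications. Unfoldings are taken with respect to $\pi$ and $\theta_o$.

First, $(u_o,u')$ realizes $\calR$. Every light $K$-bundle passes the $o$-requests, which gives one implication.
Conversely, let $b$ be a light bundle on $\theta_oF^0\cup\pi F^0$ which has the correct traces and passes the moved members of $\calR$.
Since $F^0$ is good, $b^\flat$ has a light lift to $K|F$. After pruning, this lift contains no non-root generator with node in $B_x$.
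Fold it. The result passes the moved members of $\calR$ because $b$ does, and passes the moved $\Sigma_o$ by safety. By the claim, $b$ has a light lift to $K$.

Second, $(q,R')$ matches $(r_o,R_o)$. Every light $K$-bundle passes the moved $\Sigma_o$, and hence $\Theta_o$. This is (M1).
For (M2), let $b$ be light and adapted, with a lift to $(L,\ell_o)$. Then $b$ passes $\Theta_o$, and hence the moved $\Sigma_o$.
The lift is also a lift to $(L,\lambda)$, since $b$ is adapted and $\ell_o\le\lambda$ outside the spans.
Unfolding its trace on $Y'\cup Y_o$ shows that $b^\flat$ lifts to $(L|Y,\lambda)$.
Extend the frame of $b^\flat$ from $a$ to $T$ as in Section 2. As $a$ contains the first and last point of each span, $b^\flat$ is adapted to $\calI$.
It lifts to $(L,\lambda)$ by the choice of $Y$. So by (Q4) for $r$, it has a light lift to $K|F$.
After pruning, all generators in this lift have nodes in $B_x$, so it contains no non-root element of $F^0$.
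Fold it. The result passes the moved $\Sigma_o$ because $b$ does, and passes the moved members of $\calR$ by safety. The claim gives (M2).

Thus $(q,R',u')\in J$ shows that $P_o$ is not bad, which is a contradiction.
\end{proof}

\section{$\UE(\aleph_1)$ with $2^{\aleph_0}=\aleph_2$}

In this section we iterate over $\VV_0$, which satisfies GCH, and prove Theorem \ref{main}.

A \emph{side pair} is a pair $(\delta_N,N\cap\sigma)$, where $N$ is suitable and $\sigma\le\eta$ for some $\eta\in N\cap\omega_2$.

\begin{lem}\label{bounded}
Let $(\delta_0,A)$ be a side pair, $N$ a suitable model with $\delta_0<\delta_N$, and $\alpha\in N\cap\omega_2$ of cofinality $\omega_1$. Then $A\cap N\cap\alpha$ is bounded below $\sup(N\cap\alpha)$.
\end{lem}
\begin{proof}
Put $\beta=\sup(N\cap\alpha)$. The first $\delta_N$ points of $e_\alpha$ are cofinal in $\beta$, so $\otp e_\beta=\delta_N$ by coherence.
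Suppose that $A\cap\beta$ is cofinal in $\beta$, where $A=N'\cap\sigma$ and $\delta_{N'}=\delta_0$. Then $\beta^*=\min((N'\cap\omega_2)\setminus\beta)$ exists.
If $\beta^*=\beta$, then $\otp e_\beta<\delta_0$.
Otherwise $\cf\beta^*=\omega_1$ and $\beta=\sup(N'\cap\beta^*)$, so $\otp e_\beta=\delta_0$. Both are impossible.
\end{proof}

We define $\P_\alpha$ for $\alpha\le\omega_2$ by recursion. Each $\P_x$ with $x<\omega_2$ will have size $\aleph_1$ and will preserve $\omega_1$.
Such forcings preserve $\diamondsuit^*$: if the forcing is coded on $\omega_1$, then for club many $\delta$ the part of a set $X\subset\omega_1$ below $\delta$ is computed from the generic filter and the part of a name for $X$ below $\delta$.
So (H1) holds after forcing with $\HH$ and $\P_x$.

At stage $x$ we choose $\P_x$-names for a target $L_x$, for its function $\lambda$ and for witnesses to (H1). The targets are chosen by the usual bookkeeping.
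We also choose a continuous $\in$-chain $\langle N^x_\gamma:\gamma<\omega_1\rangle$ of suitable models containing these names, $\langle\P_\sigma:\sigma\le x\rangle$ and the sequence of all earlier choices.
Let $\dot C_x$ name the club $\{\gamma:N^x_\gamma[G_x]\cap\omega_1=N^x_\gamma\cap\omega_1=\gamma\}$, where $G_x$ is the generic filter of $\P_x$.
Let $\dot\Q_x$ name the forcing of Section \ref{sec:Q} defined from these objects.

\begin{defi}
A condition in $\P_\alpha$ is a pair $p=(w,\Delta)$, where $w$ is a finite partial function on $\alpha$ and $\Delta$ is a finite set of side pairs $(\delta,A)$ with $A\subset\alpha$. Put
\[
p\rest\sigma=(w\rest\sigma,\{(\delta,A\cap\sigma):(\delta,A)\in\Delta\}).
\]
For each $x\in\dom w$ we require that $p\rest x\in\P_x$ and that $w(x)$ is a finite object $(h,\calI)$ which $p\rest x$ forces to be in $\dot\Q_x$, with spans avoiding
\[
\dot R^p_x=\{\delta\in\acc\dot C_x:(\exists A)((\delta,A)\in\Delta\text{ and }x\in A)\}.
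\]
We put $q\le p$ if $\dom w^q\supseteq\dom w^p$, each $w^q(x)$ includes $w^p(x)$ in both coordinates, and for each $(\delta,A)\in\Delta^p$ there is $(\delta,A')\in\Delta^q$ with $A\subset A'$.
\end{defi}

If $t\in\P_\sigma$ extends $p\rest\sigma$, then $(w^t\cup w^p\rest[\sigma,\alpha),\Delta^t\cup\Delta^p)$ is a common extension of $t$ and $p$, by induction on the coordinates.
So $\P_\sigma$ is a complete suborder of $\P_\alpha$.
By $\CH$, $|\P_\alpha|=\aleph_1$ for $\alpha<\omega_2$, and $\P_{\omega_2}=\bigcup_{\alpha<\omega_2}\P_\alpha$.
We call a suitable model \emph{$\alpha$-suitable} if it contains $\langle\P_\sigma:\sigma\le\alpha\rangle$ and the sequence of choices made before stage $\alpha$.

\begin{lem}\label{iteration}
Let $\alpha<\omega_2$, let $N$ be $\alpha$-suitable and put $\delta=\delta_N$ and $p_N=(\emptyset,\{(\delta,N\cap\alpha)\})$.
\begin{enumerate}
\item Suppose that $r\le p_N$, $(r,u)\in\calX\in N$, the tuple $u$ has nodes in $T(\alpha,\delta)$, and $\calR$ is a finite set of safe requests for $u$ over $N$. Then there is $(p,u')\in\calX\cap N$ such that $p\in\P_\alpha$ is compatible with $r$, $u'$ is a fitting copy of $u$, and $(u,u')$ realizes $\calR$.
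\item $p_N$ is $(N,\P_\alpha)$-generic, and $\P_\alpha$ preserves $\omega_1$.
\item $\P_\alpha$ forces that if $N[G_\alpha]\cap\omega_1=\delta$, then $N[G_\alpha]$ satisfies $(*)_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
We argue by induction on $\alpha$. First we derive (2) and (3) from (1).

Applying (1) to a dense set in $N$ and the empty tuple shows that $p_N$ is generic. Every $p\in\P_\alpha\cap N$ is compatible with $p_N$, since its spans lie below $\delta$. This gives (2).

For (3), note that $N[G_\alpha]\cap\omega_1=\delta$ implies $N[G_\alpha]\cap\VV_0=N$, as $|\P_\alpha|=\aleph_1$.
Suppose that $r$ forces $N[G_\alpha]\cap\omega_1=\delta$ and that $u,\calR,\dot X$ are a counterexample to $(*)_\alpha$, where $\dot X\in N$.
For $y\in N\cap\dom w^r$, no span $(\beta,\gamma]$ of $w^r(y)$ contains $\delta$. For otherwise $\gamma\ge\delta$ would be definable from $y$, $\beta$ and $G_\alpha$.
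So we can add $(\delta,N\cap\alpha)$ to $\Delta^r$. Now (1), applied to $\{(p,v):p\Vdash v\in\dot X\}$, gives a contradiction.

We turn to (1). For $\alpha=0$, all conditions are compatible and we use Lemma \ref{base}.

\smallskip
\textit{Case 1: $\alpha=x+1$ and $x\in\dom w^r$.}
Let $G_x\ni r\rest x$ be generic and put $M=N[G_x]$.
By the induction hypothesis, $M\cap\VV_0=N$, the model $M$ satisfies $(*)_x$, and (H2) holds with $M_\gamma=N^x_\gamma[G_x]$.
Since $C_x\in M$, we have $\delta\in R^r_x$. Apply Lemma \ref{key} to
\[
\{(w^p(x),R^p_x,v):(p,v)\in\calX,\ p\in\P_\alpha,\ v\text{ is a tuple},\ x\in\dom w^p,\ p\rest x\in G_x\}.
\]
We get $(p,u')\in\calX\cap N$ with $u'$ as required and $p\rest x\in G_x$, and a common extension $q^*$ of $w^p(x),w^r(x)$ whose spans avoid $R^p_x\cup R^r_x$.
Take $t\in G_x$ below $p\rest x$ and $r\rest x$ which forces this. Then $(w^t\cup\{(x,q^*)\},\Delta^t\cup\Delta^p\cup\Delta^r)$ extends $p$ and $r$.

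\smallskip
\textit{Case 2: otherwise.}
If $\cf\alpha\ne\omega_1$, choose $\sigma\in N\cap\alpha$ with $\dom w^r\subset\sigma$, and shrink $\calX$ so that $\dom w^p\subset\sigma$ for all its conditions $p$.
If $\cf\alpha=\omega_1$, use Lemma \ref{bounded} to choose $\sigma\in N\cap\alpha$ above $N\cap\dom w^r$ and above $A\cap N$ for every $(\delta_0,A)\in\Delta^r$ with $\delta_0<\delta$.

Since $T(\alpha,\delta)\subset T(\sigma,\delta)$, the induction hypothesis applies to $r\rest\sigma$ and $\{(p\rest\sigma,v):(p,v)\in\calX,\ p\in\P_\alpha\}$.
We get $(p,u')\in\calX\cap N$ with $u'$ as required, and a common extension $t\in\P_\sigma$ of $p\rest\sigma$ and $r\rest\sigma$. Consider
\[
(w^t\cup w^p\rest[\sigma,\alpha)\cup w^r\rest[\sigma,\alpha),\ \Delta^t\cup\Delta^p\cup\Delta^r).
\]
A coordinate $y\ge\sigma$ in $\dom w^r$ is not in $N$. So it is not in $\dom w^p$, and no side pair of $p$ applies to it.
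If $y\ge\sigma$ is in $\dom w^p$, then every $(\delta_0,A)\in\Delta^r$ with $y\in A$ has $\delta_0\ge\delta$, which is above all spans of $w^p(y)$.
By induction on the coordinates, the displayed pair is a condition extending $p$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We force with $\P_{\omega_2}$ over $\VV_0$.

This forcing is $\aleph_2$-cc. Indeed, let $p_\alpha$ be given for each $\alpha<\omega_2$ of cofinality $\omega_1$. Then $p_\alpha\rest\alpha\in\P_\sigma$ for some $\sigma<\alpha$.
By Fodor's lemma, $p_\alpha\rest\alpha$ is constant on a stationary set. Take $\alpha<\beta$ in this set with $p_\alpha\in\P_\beta$. Then $p_\alpha\le p_\beta\rest\beta$, so $p_\alpha$ and $p_\beta$ are compatible.
Hence every subset of $\omega_1$ in the extension lies in some $\VV_0[G_\alpha]$ with $\alpha<\omega_2$. By Lemma \ref{iteration}(2), all cardinals are preserved. Counting names gives $2^{\aleph_1}\le\aleph_2$.

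Let $\gamma_0<\gamma_1$ be the first two points of $C_x$. If $x\notin\dom w^p$, we can extend $p$ to decide them and then put either $(0,\gamma_0]$ or $(0,\gamma_1]$ as a span at $x$, since neither meets $\acc C_x$.
As $\dom w^p$ is finite, the set of $n$ such that $(0,\min C_{\alpha+n}]$ is a span at the coordinate $\alpha+n$ is not in $\VV_0[G_\alpha]$.
So new reals appear cofinally often, and $2^{\aleph_0}=\aleph_2$.

Let $L$ be a target in the extension. It is determined by the finite families $L|E$ for finite $E\subset\Xi$.
By bookkeeping, there is $x$ with $L_x|E=L|E$ for all $E$.
By Lemma \ref{density}, the union $h$ of the finite maps at the coordinate $x$ is an injection defined on all of $\Xi$.
By \eqref{pattern}, the continuous map $t\mapsto h^{-1}[t]$ sends $K$ onto a dense subset of $L$, and hence onto $L$.
By Fact \ref{brw}, $K$ maps onto every uniform Eberlein compactum of weight $\le\aleph_1$. In particular its weight is exactly $\aleph_1$.
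\end{proof}

\begin{cor}
Assume $\Con(\ZFC)$. Then each of $\UE(\aleph_1)$ and $\UG(\aleph_1)$ is independent of $\ZFC+\neg\CH$. In the model of Theorem \ref{main}, $\UG(\aleph_1)$ is witnessed by the Hilbert generated space $C(K)$.
\end{cor}
\begin{proof}
Let $X$ have density $\le\aleph_1$ and an equivalent uniformly G\^ateaux smooth norm. By Fact \ref{fgz}, $K$ maps onto $B_{X^*}$. So we have isometric embeddings $X\to C(B_{X^*})\to C(K)$, and $C(K)$ is as required by Fact \ref{fgz}.
Both statements fail, together with $\CH$, in the model of \cite[Section 2]{BK}.
\end{proof}

\section{Open questions}

\begin{question}
\begin{enumerate}
\item Is $\UE(\aleph_1)$ consistent with $2^{\aleph_0}>\aleph_2$?
\item Is $\UE(\aleph_1)$ consistent with $\mathfrak b=\aleph_1<2^{\aleph_0}$?
\item Does $\UG(\aleph_1)$ imply $\UE(\aleph_1)$?
\end{enumerate}
\end{question}

\end{document}
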